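\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}

\newtheorem{thmi}{Theorem}[section]
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\res}{res}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\R}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fz}{\mathfrak z}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ra}{\mathrm a}
\newcommand{\rc}{\mathrm c}
\newcommand{\bJ}{\overline J}
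\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\wt}{\widetilde}
\newcommand{\pg}{(\varphi,\Gamma)}
\newcommand{\step}[1]{\par\medskip\noindent{\bf Step #1}\\}

\title[The Breuil--Ding theorem for $\GL_3(\Qp)$]
{On the theorem of Breuil and Ding for $\GL_3(\Qp)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Breuil and Ding which computes their
functor $F_\alpha$ in the Steinberg case for $\GL_3(\Qp)$ and shows that it
induces an isomorphism on $\Ext^1$. We rewrite $F_\alpha$ in terms of a twisted
Jacquet module of Lie algebra cohomology. The required exactness then follows
from Rodier's argument for smooth representations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Colmez's functor \cite{Co3} turns representations of $\GL_2(\Qp)$ into
$\pg$-modules. Breuil \cite{Br2} extended it to other split groups for torsion
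coefficients. Breuil and Ding \cite{BD} then defined a locally analytic variant.
For each simple root $\alpha$ of $\GL_n$, it attaches to a locally analytic
representation $\pi$ a functor $F_\alpha(\pi)$ on generalized $\pg$-modules over
the Robba ring $\R$. They use it to refine the $\Ext^1$ conjecture of
\cite{Br1}. The hardest case that they treat is that of the Steinberg
representation of $\GL_3(\Qp)$. The purpose of this article is to give a simpler
proof of their theorem in that case.

Let us state it. Fix a finite extension $E$ of $\Qp$, integers $h_1>h_2>h_3$ and
a simple root $\alpha=e_j-e_{j+1}$. Put $\nu=(h_1-2,h_2-1,h_3)$, which is
$-\lambda$ in \cite{BD}, and $k=h_j-h_{j+1}$. Let $W$ be a Weil--Deligne
representation of dimension $3$ with $N^2\neq0$. Then $W=W_0\otimes\omega$, where
$\omega$ is a smooth character and $W_0$ corresponds to the $(\varphi,N)$-module
with $N^2\ne0$ and Frobenius eigenvalues $1,p^{-1},p^{-2}$. Write $D(-)$ for the
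$p$-adic differential equation attached to a Weil--Deligne representation, and put
\begin{gather*}
S=L(\nu)\otimes\St_3\otimes(\omega\circ\det),\qquad
\chi=x^{-(\nu_1+\dots+\nu_j)}\,|\cdot|^{j+1}\det(W)^{-1},\\
D_\alpha(\nu,W)=D(\wedge^{3-j}W)\otimes_\R\R(x^k\chi).
\end{gather*}
Let $\pi^\alpha$ be the representation attached to $(\nu,W,\alpha)$ in
\cite[\S4.5]{Br1}. We say that $F_\alpha(\pi)$ is \emph{represented} by $D$ if
\[
F_\alpha(\pi)\simeq E_\infty(\chi_\nu)\otimes_E\Hom_{\pg}(D,-)
\]
compatibly with $\Gal(E_\infty/E)$. Here $E_\infty=E(\mu_{p^\infty})$, and the
character $\chi_\nu$ is defined at the end of this introduction.

\begin{thmi}[{\cite[Th.~1.7]{BD}}, proved in \S\ref{proof}]\label{main}
\leavevmode\\
{\rm(i)} The functor $F_\alpha(\pi^\alpha)$ is represented by $D_\alpha(\nu,W)$.\\
{\rm(ii)} The functor $F_\alpha(S)$ is represented by $\R(\chi)/(t^k)$. For every
extension $\pi$ of $\pi^\alpha$ by $S$, the functor $F_\alpha(\pi)$ is represented
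by an extension $D_\alpha(\pi)$ of $\R(\chi)/(t^k)$ by $D_\alpha(\nu,W)$. The map
$\pi\mapsto D_\alpha(\pi)$ is an $E$-linear isomorphism
\[
\cE:\Ext^1_{\GL_3(\Qp)}(\pi^\alpha,S)\xrightarrow{\ \sim\ }
\Ext^1_{\pg}\big(\R(\chi)/(t^k),D_\alpha(\nu,W)\big).
\]
\end{thmi}

The unramified part of $\chi$ depends on the normalization of the operator
$\psi$; see Remark \ref{norm}.

The proof in \cite{BD} works with Fr\'echet $(\psi,\Gamma)$-modules. It needs an
approximation of the distributions supported on each Bruhat cell, the Hausdorff
property of certain Lie algebra cohomology groups, and several splitting theorems
proved by seminorm estimates \cite[\S\S3--4]{BD}. It also uses the $p$-adic
Langlands correspondence for $\GL_2(\Qp)$. The later work on $F_\alpha$ of Ding
\cite{Di} (the non-trianguline case for $\GL_2$) and of Aoki \cite{Ao}
(pro-representability and the crystalline case) builds on \cite{BD} and concerns
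other cases. We know of no other proof of Theorem \ref{main}.

Our argument uses none of these tools, and no result of \cite{BD}. To a
generalized $\pg$-module $D$ we attach a module $\wt D$ by restricting to a closed
annulus and inverting $\varphi$. The whole unipotent group $N$ acts on $\wt D$
through a nondegenerate character. Put
\[
J^i(\pi,D)=H^i(\fn,\pi\hot\wt D)_N .
\]
These groups carry no topology. They form long exact sequences, because $N$ acts
smoothly on $\fn$-cohomology. One recovers $F_\alpha(\pi)(D)$ from $J^0(\pi,D)$ by
taking invariants under $\varphi$ and $\Gamma$ (Proposition \ref{compare}). A
single estimate on germs of analytic functions then gives the following, for
every $n$.

\begin{thmi}[Theorem \ref{heredity}]\label{heredityintro}
Let $P$ be a standard parabolic subgroup of $G=\GL_n(\Qp)$, and let $\tau$ be a
locally analytic representation of its Levi subgroup $L$. Then
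$J^i(\Ind_{P^-}^G\tau,D)\simeq J^i_L(\tau,D)$ for all $i$, where $J^i_L$ is the
analogue of $J^i$ for $L$.
\end{thmi}

Representability and exactness follow by d\'evissage, again for every $n$ (Theorem
\ref{exact}). It remains to identify a module of rank $3$. Its successive
extensions do not split, because the residue of a splitting would be an
eigenvector of $\diag(p,1)$ in a space of functions that has none (Proposition
\ref{nonsplit}). A dimension count then shows at the same time that the module is
de Rham and that $\cE$ is bijective.

Several ideas are borrowed. The proof of Theorem \ref{heredityintro} is modelled
on Rodier's theorem \cite{Ro} (see also \cite{CS}) and uses the sheaves of
\cite{BZ}. Following Lie algebra cohomology by a smooth Jacquet functor is
familiar from \cite{Ko} and \cite{Sc}. The action of $\Qp$ on a $\pg$-module with
$\varphi$ inverted, and the residue pairing, are due to Colmez \cite{Co2},
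\cite{Co3}. Working on a fundamental annulus is standard, see \cite{KL}. From
\cite{BD} we keep three ideas: discarding cohomology by its weight, reducing the
non-splitting to $\GL_2$, and testing $\cE$ on a triangular basis. The facts that
we use about $\pi^\alpha$ itself come from its construction in \cite{Br1}. They
are listed in \S\ref{breuil} and do not involve $F_\alpha$.

We finish with notation. Let $G=\GL_n(\Qp)$ and let $B=TN$ be the upper triangular
Borel subgroup, with root subgroups $u_\gamma(\Qp)$. A standard parabolic subgroup
is written $P=L_PN_P$, and its opposite is $P^-$. Gothic letters denote Lie
algebras. Representations are locally analytic, on $E$-vector spaces of compact
type, and ``irreducible'' means absolutely topologically irreducible. The symbols
$\Ind$ and $\Ind^\infty$ denote unnormalized locally analytic and smooth
induction. We write $L_P(\mu)$ for the algebraic representation of $L_P$ of
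highest weight $\mu$, and $L(\mu)=L_G(\mu)$. Highest weights and the dot action
$w\cdot\mu$ are relative to $B$.

We fix $\alpha=e_j-e_{j+1}$ and a dominant weight $\nu$, and put
$k=\nu_j-\nu_{j+1}+1$. Let $P_\alpha$ be the standard parabolic subgroup whose Levi
subgroup has $\alpha$ as its only simple root, and put $N^\alpha=N_{P_\alpha}$. Let
$Q$ be the one whose Levi subgroup has all the simple roots except $\alpha$. Let
$a_i(x)=\diag(x,\dots,x,1,\dots,1)$, with $i$ entries $x$, and put
\[
a=a_j,\qquad b=\prod_{i\ne j,\ i<n}a_i,\qquad \delta=\nu\circ a,\qquad
\chi_\nu=\nu\circ b\circ\varepsilon ,
\]
where $\varepsilon$ is the cyclotomic character. Finally $E_m=E(\mu_{p^m})$,
$\Gamma=\Zp^\times$ and $t=\log(1+X)$.

\section{Functors $F_\alpha$ and twisted Jacquet modules}

We recall the definition of $F_\alpha$ and express it in terms of $J^0$.

\subsection{Preliminaries}\label{prel}

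Let $\R^+$ be the ring of analytic functions over $E$ on $|X|<1$, and $\R^r$ the
ring of those on $p^{-1/r}\le|X|<1$. A generalized $\pg$-module $D$ over
$\R=\bigcup\R^r$ is finitely presented and may have $t$-torsion \cite{Li}. It has
a model $D_r$ over $\R^r$ for $r\gg0$. For $I=[r,s]$, we write $D_I$ for the Banach
space of its sections on $p^{-1/r}\le|X|\le p^{-1/s}$. Without the word
``generalized'', $\pg$-modules are free. By \cite[\S2]{Co1},
\begin{equation}\label{rankone}
\Hom_{\pg}(\R(\kappa),\R(\kappa'))=
\begin{cases}Et^i&\text{if }\kappa=x^i\kappa'\text{ with }i\ge0,\\
0&\text{otherwise.}\end{cases}
\end{equation}

Fix a character $\eta:\Qp\to E_\infty^\times$ with kernel $\Zp$. For
$u=(x_{ii'})\in N$, put $\eta(u)=\eta(\sum_{i\ne j}x_{i,i+1})$. Let
$N^\alpha_m\subset N^\alpha$ be defined by $x_{ii'}\in p^{-m(i'-i)}\Zp$. For a
representation $\pi$ of $B$, put
\[
\pi_m=(\pi\otimes_EE_m)(\eta^{-1})^{N^\alpha_m}.
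\]
Averaging defines maps $\pi_m\to\pi_{m+1}$. Since $N_m^\alpha$ is compact and acts
smoothly on $\pi[\fn^\alpha]$, this is also the system of coinvariants of
$(\pi[\fn^\alpha]\otimes E_m)(\eta^{-1})$. The space $\pi_m$ carries actions of
$u_\alpha(\Zp)$ and $a(\Zp^\times)$, and the Hecke operator
\[
U=\sum_{u\in N^\alpha_m/a(p)N^\alpha_ma(p)^{-1}}u\,a(p).
\]
On its $E_m$-linear dual $\pi_m^\vee$, let $1+X$ and $x\in\Gamma$ act by the
contragredient actions of $u_\alpha(1)$ and $a(x)$, and let $\psi$ be the transpose
of $U$. By definition,
\[
F_\alpha(\pi)(D)=\varinjlim_{r,m}\Hom_{\psi,\Gamma}(\pi_m^\vee,D_r\otimes_EE_m),
\]
where the maps are continuous and $\R^+\otimes E_m$-linear. An element
$g\in\Gal(E_\infty/E)$ acts through $g$ on $E_m$ and $b(\varepsilon(g))$ on $\pi$.

\begin{rem}\label{norm}
The sum defining $U$ has $q=p^{j(n-j)-1}$ terms. The February 2019 version of
\cite{BD} defines $\psi$ by the average $q^{-1}U$. Its explicit formulas, however,
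are the ones that hold for $U$, because the factor $q$ is omitted in its
computation on the open cell. Replacing $U$ by $q^{-1}U$ twists every representing
object by the same character $|\cdot|^{1-j(n-j)}$. So with the average, Theorem
\ref{main} holds with $\chi|\cdot|^{-1}$ in place of $\chi$, and the two statements
are equivalent.
\end{rem}

We need two facts from functional analysis. First, a representation $\pi$ is the
inductive limit of Banach spaces $\pi^{(h)}$, on each of which some open subgroup
acts analytically \cite[\S3.6]{Em}. For a Banach space $V$ we have
\cite[Prop.~1.5]{ST}
\[
\pi\hot V:=\varinjlim_h\pi^{(h)}\hot V=\Hom_{\rm cont}(\pi^\vee,V).
\]
Second, this functor is exact in $\pi$. Indeed, a short exact sequence dualizes to
a strict exact sequence of Fr\'echet spaces. The space $V$ has an equivalent
discretely valued norm, for which it is spherically complete. So the Hahn--Banach
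theorem holds for maps into $V$.

\subsection{$\pg$-modules and diagrams}

We describe $\pg$-modules on a fundamental annulus, with $\varphi$ inverted.

Let $D$ be a generalized $\pg$-module. For $l\gg0$, consider the annulus and the
circle of \emph{level} $l$:
\[
D^l_\ra=D_{[p^l,p^{l+1}]},\qquad D^l_\rc=D_{[p^l,p^l]}.
\]
For $*\in\{\ra,\rc\}$, put
\[
\wt D_*=\varinjlim\big(D^l_*\xrightarrow{\varphi}D^{l+1}_*\xrightarrow{\varphi}
\cdots\big)\otimes_EE_\infty,\qquad A_*=\wt\R_* .
\]
The restrictions $D^l_\ra\to D^l_\rc$ and $D^l_\ra\to D^{l+1}_\rc$ to the inner and
outer circles define two maps $\iota,o:\wt D_\ra\to\wt D_\rc$.

Let $\Gamma_0$ be the dense subgroup of $\Gamma$ generated by $1+2p$ and the roots
of unity. A \emph{diagram} $M$ consists of an $A_\ra$-module $M_\ra$, an
$A_\rc$-module $M_\rc$, two semilinear maps $\iota,o:M_\ra\to M_\rc$, and a
compatible semilinear action of $\Gamma_0\times\Gal(E_\infty/E)$. No continuity is
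required. Diagrams form an abelian category, and $D\mapsto\wt D$ is an exact
functor. Put
\[
H^0(M)=\{v\in M_\ra:\ \iota v=ov\}^{\Gamma_0}.
\]

\begin{lem}\label{descent}
{\rm(i)} We have $H^0(\wt D)=E_\infty\otimes_ED^{\varphi=1,\Gamma}$. In particular
$\Hom(\wt\Delta,\wt D)=\Hom_{\pg}(\Delta,D)$ for every $\pg$-module $\Delta$.\\
{\rm(ii)} Let $\Delta',\Delta''$ be $\pg$-modules with
$\Hom_{\pg}(\Delta',\Delta'')=0$. Then every exact sequence of diagrams
$0\to\wt{\Delta''}\to M\to\wt{\Delta'}\to0$ comes from an exact sequence of
$\pg$-modules.
\end{lem}

\begin{proof}
(i) An element of $H^0(\wt D)$ comes from some $\Gamma_0$-invariant
$v\in D^l_\ra\otimes E_m$ such that $v$ and $\varphi(v)$ agree on their common
circle. The $\varphi^i(v)$ then glue to a $\varphi$-invariant element of
$D_{p^l}\otimes E_m$, and every such element arises from a unique $v$. Raising the
level amounts to restricting this element. By continuity, invariance under
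$\Gamma_0$ and under $\Gamma$ are the same. For the second assertion, apply the
first to $\Delta^\vee\otimes D$ and take Galois invariants.

(ii) Forget the Galois action at first. Choose a basis $e$ of $M_\ra$ adapted to
the sequence. Then $\iota(e)$ and $o(e)$ are bases of $M_\rc$. The matrix relating
them, and the matrices of the generators of $\Gamma_0$, are defined at a finite
level and over some $E_m$. They give an extension of vector bundles on one annulus,
with a Frobenius identification between its two boundary circles. Glue its
pull-backs by the powers of $\varphi$, and take global sections on the resulting
quasi-Stein annulus. This gives an extension $\Delta$ of $\Delta'\otimes E_m$ by
$\Delta''\otimes E_m$, with actions of $\varphi$ and $\Gamma_0$, whose diagram is
$M$.

Such extensions are classified by $H^1$ of the Herr complex of
$\Delta'^\vee\otimes\Delta''\otimes E_m$, since that complex involves only $\varphi$
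and $\Gamma_0$. The same group classifies extensions of $\pg$-modules
\cite[\S2]{Co1}, \cite{Li}. So $\Delta$ is a $\pg$-module, with a class
$c\in E_m\otimes\Ext^1_{\pg}(\Delta',\Delta'')$.

The action of $g\in\Gal(E_\infty/E)$ on $M$ identifies the diagrams of the
extensions $c$ and $g(c)$. By (i), $g(c)=c$. So we may take $\Delta$ defined over
$E$. By (i) and the hypothesis, the isomorphism of extensions $M\simeq\wt\Delta$ is
unique. It is therefore Galois equivariant.
\end{proof}

\subsection{The functors $J^i$}

We define the twisted Jacquet modules and compare them with $F_\alpha$.

For $x\in\Qp$, let $[x]\in A_*$ be the element given by $(1+X)^{p^lx}$ at level
$l\gg0$. Let $N$ act on $V=\wt D_*$ through the character
\[
\theta:N\to A_*^\times,\qquad\theta(u)=[x_{j,j+1}]\,\eta(u)^{-1}.
\]
The element $[1/p]-1$ is $X$ at level $1$, and $\eta(1/p)\ne1$. So $\theta$ is
nondegenerate in the following sense:
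\begin{equation}\label{nondeg}
\theta(u_\gamma(1/p))-1\in A_*^\times\quad\text{for every simple root }\gamma .
\end{equation}
The space $V$ is the inductive limit of the Banach spaces $D^l_*\otimes E_m$, which
we call its \emph{finite levels}. On each of them a small open subgroup of $N$ acts
analytically. We define $\pi\hot V$ as the corresponding inductive limit.

Let $L$ be a standard Levi subgroup, $N_L=N\cap L$, and $\pi$ a representation of
$B\cap L$. Put
\[
J^i_L(\pi,D)_*=H^i(\fn_L,\pi\hot\wt D_*)_{N_L},\qquad J^i=J^i_G .
\]
Here the cohomology is that of the complex
$\wedge^\bullet\fn_L^*\otimes\pi\hot V$, and no closures are taken. These are
$A_*$-modules, functorial in the $A_*$-module $V$.

They form a diagram $J^i_L(\pi,D)$, as follows. Suppose that $s\in T$ and that $f$
is a map of coefficients with $f(uv)=(sus^{-1})f(v)$ for $u\in N$. Then
\begin{equation}\label{torus}
|\det(\Ad s\,|\,\fn_L)|^{-1}\ s\otimes f
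\end{equation}
induces a map on $J^i_L$. We define $\iota$, $o$ and the actions of $x\in\Gamma_0$
and $g\in\Gal(E_\infty/E)$ by the pairs
\[
(s,f)=(1,\iota),\quad(a(p)^{-1},o),\quad(a(x),x),\quad(b(\varepsilon(g)),g),
\]
and we multiply the last action by $\chi_\nu(g)^{-1}$.

\begin{lem}\label{smooth}
The group $N_L$ acts smoothly on $H^i(\fn_L,\pi\hot V)$. Consequently, a short
exact sequence of representations gives a long exact sequence of the diagrams
$J^i_L(-,D)$.
\end{lem}

\begin{proof}
A cocycle $c$ lies in a complex of Banach spaces on which an open subgroup acts
analytically. For $\xi\in\fn_L$, Cartan's formula says that $\xi$ acts as
$di_\xi+i_\xi d$. So for $x$ small,
\[
\exp(x\xi)c-c=d\,i_\xi\sum_{e\ge1}\frac{x^e}{e!}\,\xi^{e-1}c .
\]
Letting $\xi$ run through a basis shows that the class of $c$ has an open
stabilizer. The second assertion follows, since $-\hot V$ is exact and
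$N_L$-coinvariants are exact on smooth representations.
\end{proof}

\begin{prop}\label{compare}
We have $F_\alpha(\pi)(D)\simeq H^0(J^0(\pi,D))(\chi_\nu)$, functorially in $\pi$
and $D$. In particular $F_\alpha$ is left exact.
\end{prop}

\begin{proof}
Put $H_m=N^\alpha_mu_\alpha(\Zp)$ and $H=\bigcup H_m$. Let $H$ act on
$D_I\otimes E_\infty$ by $(1+X)^{x_{j,j+1}}\eta^{-1}$. The continuous
$\R^+\otimes E_m$-linear maps $\pi_m^\vee\to D_I\otimes E_m$ form the space
$(\pi\hot D_I\otimes E_m)^{H_m}$. The transition maps in $m$ are averages, so the
limit of these spaces is
\[
K_I=H^0(\fn,\pi\hot D_I\otimes E_\infty)_H .
\]
Recall that $d=\sum_{i=0}^{p-1}(1+X)^i\varphi\psi((1+X)^{-i}d)$ in $D_{pr}$ for
$d\in D_r$. Hence a map $f:\pi_m^\vee\to D_r\otimes E_m$ commutes with $\psi$ if and
only if $f=\Phi f$ as maps to $D_{pr}\otimes E_m$, where
\[
\Phi=\sum_{i=0}^{p-1}u_\alpha(i)\,(U\otimes\varphi).
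\]
On coinvariants, $\Phi:K_I\to K_{pI}$ is $p^{j(n-j)}a(p)\otimes\varphi$.

Take $r=p^l$. As in Lemma \ref{descent}(i), giving $f$ with $f=\Phi f$ is the same
as giving a map $f_0:\pi_m^\vee\to D^l_\ra\otimes E_m$ such that $f_0$ and
$\Phi f_0$ agree on their common circle. The map glued from the $\Phi^if_0$ is
continuous, because it is so on each closed annulus. Replacing $r$ by $pr$ replaces
$f_0$ by $\Phi f_0$. Equivariance under $\Gamma$ can be tested on the finitely
generated group $\Gamma_0$, and filtered colimits commute with finite limits. So
$F_\alpha(\pi)(D)$ is the space of $\Gamma_0$-invariants in the equalizer of the two
restriction maps
\[
\varinjlim_{l,\Phi}K_{[p^l,p^{l+1}]}\rightrightarrows
\varinjlim_{l,\Phi}K_{[p^l,p^l]} .
\]
Now apply $(p^{j(n-j)}a(p))^{-l}\otimes1$ at level $l$. The transition maps become
$1\otimes\varphi$. The group $H$ becomes $a(p)^{-l}Ha(p)^l$, acting on the
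coefficients through $\theta$, and these groups exhaust $N$. So the two limits
become $J^0(\pi,D)_\ra$ and $J^0(\pi,D)_\rc$, and the two restrictions become
$\iota$ and $o$. The Galois actions differ by $\chi_\nu$ by definition.
\end{proof}

Let $\fz\in\mathfrak t$ be the derivative of $b$. We have $\alpha(\fz)=0$, and
$\gamma(\fz)>0$ for every other positive root $\gamma$. Let $\fz$ act naturally on
$\wedge^\bullet\fn_L^*\otimes\pi$ and trivially on $V$. This action commutes with
the differential, since $\fn^\alpha$ kills $V$. On cohomology it commutes with
$N_L$, since $\Ad(u)\fz-\fz$ lies in $\fn^\alpha\cap\fn_L$. So $E[\fz]$ acts on the
diagram $J^i_L(\pi,D)$. We define
\[
\bJ^i_L(\pi,D)=\text{the localization of }J^i_L(\pi,D)\text{ at the prime ideal }
(\fz-\nu(\fz)).
\]
Localization is exact, so the $\bJ^i_L$ also form long exact sequences.

\section{Functors $J^i$ and Orlik--Strauch representations}

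We compute $J^i$ on parabolic inductions and deduce an exactness result for
$F_\alpha$.

\subsection{The case of a parabolic induction}

Only the open Bruhat cell contributes, in every degree.

\begin{thm}\label{heredity}
Let $P=LN_P$ be a standard parabolic subgroup and $\tau$ a representation of $L$.
There are isomorphisms of diagrams
\[
J^i(\Ind_{P^-}^G\tau,D)\simeq J^i_L(\tau,D),
\]
compatible with $\fz$ and functorial in $\tau$ and in the coefficients.
\end{thm}

\begin{proof}
\leavevmode
\step1
We reduce to stalks. Put $Y=P^-\backslash G$ and $V=\wt D_*$. An element of
$(\Ind_{P^-}^G\tau)\hot V$ is given locally on $Y$ by a convergent power series
with coefficients in some $\tau^{(h)}\hot V'$, where $V'$ is a finite level of $V$.
So the complex computing its $\fn$-cohomology is the complex of global sections of
an $N$-equivariant complex of sheaves on $Y$. Let $\cH^i$ be its cohomology
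sheaves. Since $Y$ is profinite, taking global sections is exact, and
\[
H^i(\fn,(\Ind_{P^-}^G\tau)\hot V)=\cH^i(Y).
\]
This representation of $N$ is smooth by Lemma \ref{smooth}. The group $N$ has
finitely many orbits on $Y$. By \cite[\S\S1--2]{BZ}, $\cH^i(Y)$ therefore has a
filtration with one graded piece for each orbit. That piece is the smooth compact
induction of the stalk $\cH^i_x$ from the stabilizer $N_x$ of a point $x$ of the
orbit. All the groups are unimodular, so its $N$-coinvariants are
$(\cH^i_x)_{N_x}$.

\step2
We show that $(\cH^i_x)_{N_x}=0$ if $x=P^-w$, where $w$ is a permutation matrix not
in $L$. There is a simple root $\gamma$ such that $w\gamma$ is a root of $N_{P^-}$.
Otherwise we would have $wBw^{-1}\subset P$, and so $w\in L$. Put
$u=u_\gamma(1/p)\in N_x$. It suffices to prove that $u-1$ is bijective on the stalk
at $x$ of each term of the complex.

Use the chart $y\mapsto P^-yw$, for $y\in N_P$. For $y$ near $1$, write
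\[
y\,wuw^{-1}\in N_{P^-}\,\ell(y)\rho(y),\qquad\ell(y)\in L,\quad\rho(y)\in N_P .
\]
The maps $\ell$ and $\rho$ are analytic, $\ell(1)=\rho(1)=1$, and the derivative of
$\rho$ at $1$ is unipotent. On germs with values in
$\wedge^i\fn^*\otimes\tau^{(h)}\hot V'$, the element $u$ acts by
\[
(uf)(y)=\theta(u)\,\big(\Ad^*(u)\otimes\tau(\ell(y))\big)f(\rho(y)).
\]
By \eqref{nondeg}, we may take the level $V'$ large enough that $\theta(u)-1$ is
defined and invertible on it. Choose $0<\epsilon<1$ with
$\epsilon\,\|\theta(u)(\theta(u)-1)^{-1}\|<1$.

A unipotent matrix has conjugates arbitrarily close to $1$. So we can choose
coordinates on $N_P$ centred at $1$, and a basis of $\wedge^i\fn^*$, in which the
derivative of $\rho$ and $\Ad^*(u)$ are within $\epsilon$ of the identity. On every
closed polydisc of small enough radius $R$ we then have, for the Gauss norms,
\[
\|\rho(y)-y\|\le\epsilon R,\qquad\|\tau(\ell(y))-1\|\le\epsilon .
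\]
Thus $u$ preserves the Banach space of analytic functions on this polydisc, and
acts there as $\theta(u)(1+K)$ with $\|K\|\le\epsilon$. The operator
\[
u-1=(\theta(u)-1)\big(1+\theta(u)(\theta(u)-1)^{-1}K\big)
\]
is invertible, by the geometric series. The stalk is the inductive limit of these
Banach spaces, so $u-1$ is bijective on it.

\step3
The remaining orbit is the open one. It is the orbit of $x=P^-$, whose stabilizer
is $N_L$. Multiplying germs on $N_P$ by $\theta$ turns the action of $\fn_P$ into
ordinary differentiation. So the complex computing the $\fn_P$-cohomology of the
stalk is the de Rham complex of germs with values in $\tau\hot V$. By the
Poincar\'e lemma for convergent power series, its cohomology is $\tau\hot V$, in
degree $0$. The Hochschild--Serre spectral sequence gives
$\cH^i_x=H^i(\fn_L,\tau\hot V)$. This identification comes from evaluation at $1$,
so it is compatible with $N_L$, with $\fz$ and with the maps $s\otimes f$.

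We obtain the desired isomorphism. On a section $\sigma$ with compact support in
the open orbit, it is given by $\int_{N_P}(y\sigma)_x\,dy$. The action of $s\in T$
changes this integral by the extra factor $|\det(\Ad s\,|\,\fn_P)|$. This is exactly
the ratio of the normalizations \eqref{torus} for $L$ and $G$.
\end{proof}

\subsection{The locally algebraic case}

We compute $J^i_L$ on locally algebraic representations, and then $J^i$ on the
constituents of their inductions.

A smooth representation of finite length is called \emph{degenerate} if none of its
constituents is generic. If $\sigma$ is an irreducible smooth representation of
$L_Q$, the central element $a(x)$ acts on it by a scalar $\omega_\sigma(x)$.

\begin{lem}\label{levi}
Let $L=L_P$ and $\tau=L_P(\mu)\otimes\sigma$, with $\sigma$ smooth of finite
length.\\
{\rm(i)} If $\sigma$ is degenerate, then $J^i_L(\tau,D)=0$ for all $i$.\\
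{\rm(ii)} If $\mu(\fz)<\nu(\fz)$, then $\bJ^i_L(\tau,D)=0$ for all $i$.\\
{\rm(iii)} Suppose that $P=Q$, that $\mu\in\{\nu,s_\alpha\cdot\nu\}$, and that
$\sigma$ is irreducible and generic. Then $\bJ^i_L(\tau,D)=0$ for $i>0$. Moreover
$J^0_L(\tau,D)$ is the diagram of $D\otimes\R((\mu\circ a)\omega_\sigma)$, and $\fz$
acts on it by $\nu(\fz)$.
\end{lem}

\begin{proof}
We have $H^i(\fn_L,\tau\hot V)=H^i(\fn_L,L_P(\mu)\otimes V)\otimes\sigma$.

(i) The first factor is smooth, and it is a subquotient of
$\wedge^i\fn_L^*\otimes L_P(\mu)\otimes V$. So it has a finite filtration whose
graded pieces $M$ are $A_*$-modules on which $N_L$ acts smoothly through $\theta$.
We must show that $M\otimes\sigma_{[N_L,N_L]}$ has no coinvariants under
$N_L^{\rm ab}$.

By the Fourier transform, smooth representations of $N_L^{\rm ab}$ over $E_\infty$
are sheaves on the dual group, and the stalks are the twisted coinvariants. The
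coinvariants of a tensor product are the compactly supported sections of the tensor
product of the two sheaves, one of them pulled back by inversion. By
\eqref{nondeg}, the stalks of $M$ vanish at the characters that are trivial on some
simple root subgroup. The stalks of $\sigma_{[N_L,N_L]}$ vanish at all the other
characters, because $\sigma$ is degenerate. So the tensor product sheaf is zero.

(ii) The element $\fz$ acts semisimply on $\wedge^i\fn_L^*\otimes L_P(\mu)$, with
eigenvalues at most $\mu(\fz)$.

(iii) Here $\alpha$ is not a root of $L$, so these eigenvalues are smaller than
$\mu(\fz)=\nu(\fz)$ when $i>0$. Also $\fn_L$ kills $V$, so
\[
J^0_L(\tau,D)_*=E(\mu)\otimes_EV\otimes_{E_\infty}
(\sigma\otimes E_\infty)(\eta^{-1})_{N_L}.
\]
The last factor has dimension $1$, by uniqueness of Whittaker models. Its
semilinear Galois action is smooth, hence trivial by Hilbert's Theorem 90. Finally
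$\mu\circ b=\nu\circ b$, and $a(x)$ acts on $E(\mu)\otimes\sigma$ by
$\kappa(x)=\mu(a(x))\omega_\sigma(x)$. Multiplication by $\kappa(p)^l$ at level $l$
identifies the diagram with that of $D\otimes\R(\kappa)$.
\end{proof}

Let $w$ be an element of the Weyl group such that $w\cdot\nu$ is dominant for $L_P$,
and let $\sigma$ be a smooth representation of $L_P$ of finite length. Put
\[
I_P(w,\sigma)=\Ind_{P^-}^G\big(L_P(w\cdot\nu)\otimes\sigma\big),\qquad
C_P(w,\sigma)=\mathcal F_{P^-}^G\big(L^-(-w\cdot\nu),\sigma\big).
\]
Here $\mathcal F^G_{P^-}$ is the Orlik--Strauch functor, and $L^-(\mu)$ is the simple
$\mathfrak g$-module of highest weight $\mu$ for $B^-$. The main theorem of
\cite{OS} and the structure of generalized Verma modules give the following.
\begin{itemize}
\item $C_P(w,\sigma)$ is a subrepresentation of $I_P(w,\sigma)$. The quotient has a
finite filtration with graded pieces $C_P(w',\sigma)$, where $w'>w$ in the Bruhat
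order.
\item $C_P(w,\sigma)$ is exact in $\sigma$, and $C_G(1,\sigma)=L(\nu)\otimes\sigma$.
If $P\subset P'$ and $w\cdot\nu$ is dominant for $L_{P'}$, then
$C_P(w,\sigma)=C_{P'}(w,\Ind^\infty\sigma)$.
\item $C_P(w,\sigma)$ is irreducible if $\sigma$ is irreducible and $P$ is maximal
for $w$. The maximal parabolic subgroup for $w=s_\alpha$ is $Q$.
\end{itemize}
We call $C_P(w,\sigma)$ degenerate if $\sigma$ is. Recall also that smooth parabolic
induction preserves the number of generic constituents \cite{Ro}.

\begin{prop}\label{constituents}
{\rm(i)} If $\sigma$ is degenerate, then $J^i(C_P(w,\sigma),D)=0$ for all $i$.\\
{\rm(ii)} If $w\notin\{1,s_\alpha\}$, then $\bJ^i(C_P(w,\sigma),D)=0$ for all $i$.\\
{\rm(iii)} We have $\bJ^i(C_Q(s_\alpha,\sigma),D)=\bJ^i(I_Q(s_\alpha,\sigma),D)$ for
all $i$.
\end{prop}

\begin{proof}
We have $(w\cdot\nu)(\fz)<\nu(\fz)$ unless $w\in\{1,s_\alpha\}$. So (i) and (ii) hold
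for $I_P(w,\sigma)$, by Theorem \ref{heredity} and Lemma \ref{levi}. They follow for
$C_P(w,\sigma)$ by descending induction on $w$, using the long exact sequence.
Assertion (iii) follows from (ii).
\end{proof}

\subsection{An exactness result}

We isolate a property that implies representability and passes to extensions.

Call a representation $\pi$ \emph{regular} if the following hold for every $D$:
\begin{itemize}
\item[(a)] $\fz-\nu(\fz)$ is nilpotent on $J^0(\pi,D)$, and $\bJ^1(\pi,D)=0$;
\item[(b)] the natural map $J^0(\pi,\R)\otimes_A\wt D\to J^0(\pi,D)$ is bijective;
\item[(c)] $J^0(\pi,\R)$ is the diagram of a $\pg$-module $\Delta(\pi)$.
\end{itemize}
In that case $J^0=\bJ^0$ on $\pi$. By Lemma \ref{descent}(i) and Proposition
\ref{compare}, $\Delta(\pi)$ is functorial in $\pi$, and $F_\alpha(\pi)$ is
represented by the dual $\Delta(\pi)^\vee$.

The previous results give the basic examples. A degenerate $C_P(w,\sigma)$ is
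regular, with $\Delta=0$. If $\sigma$ is an irreducible generic representation of
$L_Q$, then $I_Q(1,\sigma)$ and $C_Q(s_\alpha,\sigma)$ are regular, with
\begin{equation}\label{basic}
\Delta(I_Q(1,\sigma))=\R(\delta\omega_\sigma),\qquad
\Delta(C_Q(s_\alpha,\sigma))=\R(x^{-k}\delta\omega_\sigma).
\end{equation}
For the first half of (a), note that $J^0$ of $C_Q(s_\alpha,\sigma)$ embeds in $J^0$
of $I_Q(s_\alpha,\sigma)$.

\begin{thm}\label{exact}
{\rm(i)} Let $0\to\pi''\to\pi\to\pi'\to0$ be exact, with $\pi'$ and $\pi''$ regular
and $\Hom_{\pg}(\Delta(\pi'),\Delta(\pi''))=0$. Then $\pi$ is regular, and
$0\to\Delta(\pi'')\to\Delta(\pi)\to\Delta(\pi')\to0$ is exact.\\
{\rm(ii)} Let $\pi$ be admissible of finite length. Suppose that its constituents,
counted with multiplicity, are degenerate $C_P(w,\sigma)$ together with
$C_Q(s_\alpha,\sigma_1),\dots,C_Q(s_\alpha,\sigma_d)$, where the $\sigma_i$ are
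irreducible generic and the $\omega_{\sigma_i}$ are distinct. Then every subquotient
of $\pi$ is regular, and $\Delta$ is exact on these subquotients.
\end{thm}

\begin{proof}
(i) The long exact sequences give (a) for $\pi$. They also give the exact sequence
\[
0\to J^0(\pi'',D)\to J^0(\pi,D)\to J^0(\pi',D)\to0,
\]
because $J^0=\bJ^0$ on all three terms. Now (b) follows from the five lemma, and (c)
from Lemma \ref{descent}(ii). Assertion (ii) follows by induction on the length,
using \eqref{rankone} and \eqref{basic}.
\end{proof}

\section{Functors $F_\alpha$ and groups $\Ext^1$}

We prove Theorem \ref{main}.

\subsection{A non-split extension for $\GL_2$}\label{gl2}

In this subsection $n=2$ and $\nu=(k-1,0)$. Put
\[
\xi=|\cdot|^{-1}\otimes|\cdot|,\qquad I=I_B(s_\alpha,1),\qquad
I'=I_B(s_\alpha,\xi).
\]
We view a vector of a principal series as a function on $\Qp$, through $u_\alpha$.
Then $L(\nu)\subset I_B(1,1)$ is the space of polynomials of degree less than $k$,
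and $f\mapsto f^{(k)}$ is an equivariant surjection $I_B(1,1)\to I$.

There is a unique representation $\tau$ with successive constituents $I$, $L(\nu)$,
$I'$ in which both extensions are non-split \cite[Lem.~3.1.2]{Br1}. These two
extensions have the following standard models (see \cite{Br0}, \cite[\S3.1]{Br1} and
\cite[\S3.2.2]{BD2}).
\begin{itemize}
\item The quotient $\tau/I$ is $I_B(1,\xi)/(L(\nu)\otimes\St_2)$. Here $\St_2$ is the
kernel of integration over $\Qp$ on $\Ind^\infty\xi$.
\item Let $\Sigma$ be the space of locally analytic functions $F$ on
$\Qp^2\setminus\{0\}$ such that $F(cv)=c^{k-1}(F(v)+\log(c)P(v))$ for some
homogeneous polynomial $P$ of degree $k-1$, where $\log p=0$. It is an extension of
$L(\nu)$ by $I_B(1,1)$. Its push-out along $I_B(1,1)\to I$ is the subrepresentation
$\tau_0=\ker(\tau\to I')$.
\end{itemize}

\begin{lem}\label{noeigen}
The element $a(p)=\diag(p,1)$ has no eigenvector in $\tau_0\otimes E_m$.
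\end{lem}

\begin{proof}
For $F\in\Sigma$, put $f(x)=F(1,x)$. Near infinity,
$f(x)=x^{k-1}F(1/x,1)+P(1,x)\log x$. The $k$-th derivative of the first term is
$O(x^{-k-1})$. For $0\le i<k$, that of $x^i\log x$ is a nonzero multiple of
$x^{i-k}$. So $F\mapsto f^{(k)}$ embeds $\tau_0$ in the space of locally analytic
functions $h$ on $\Qp$ that tend to $0$ at infinity. There $a(p)$ acts by
$h(x)\mapsto p^{-1}h(x/p)$. The Taylor series at $0$ of an eigenvector is a monomial
$cx^i$ with $i\ge0$. The eigenvector equation then gives $h(x)=cx^i$ on all of
$\Qp$. Since $h$ tends to $0$ at infinity, $c=0$.
\end{proof}

\begin{prop}\label{nonsplit}
The representation $\tau$ is regular, and $\Delta(\tau)$ is a non-split extension of
$\Delta(I')$ by $\Delta(I)$.
\end{prop}

\begin{proof}
By Theorem \ref{exact}(ii), only the non-splitting needs proof. For
$\mu\in(\tau/I)^\vee\subset I_B(1,\xi)^\vee$, consider the Amice transform
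\[
\widehat\mu=\mu\big(1_{\Zp}(x)(1+X)^{-x}\big)\in\R^+ .
\]
The map $\mu\mapsto\widehat\mu$ is $\R^+$-linear. It commutes with $\psi$ and
$\Gamma$ when its values are viewed in $\R(\kappa)$, where $\kappa=x^{1-k}|\cdot|$.
If $i<k$ and $\zeta\ne1$ is a $p$-power root of unity, then $x^i\zeta^{-x}1_{\Zp}(x)$
lies in $L(\nu)\otimes\St_2$ and is killed by $\mu$. So $\widehat\mu$ vanishes to
order at least $k$ at each $\zeta-1$. This means that
$\widehat\mu\in(t/X)^k\R^+$. Hence $\mu\mapsto\widehat\mu$ defines an element of
$F_\alpha(\tau/I)(t^k\R(\kappa))$.

Suppose that $\Delta(\tau)\to\Delta(\tau/I)=\Delta(I')$ has a section. Then
$F_\alpha(\tau)\to F_\alpha(\tau/I)$ is surjective. So $\mu\mapsto\widehat\mu$ extends
to a continuous map
\[
f:\tau^\vee\to t^k\R^r(\kappa)\otimes E_m
\]
that commutes with $\psi$. For $h\in\R^r$, let $\res(h)$ be the coefficient of
$X^{-1}$ in $h/(1+X)$. We have $\res\circ\psi=\res$ \cite[\S I.2]{Co2}, and
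$\psi(th)=p^{-1}t\psi(h)$. By reflexivity, the linear form
\[
v:\mu\longmapsto\res(f(\mu)/t)
\]
is a vector of $\tau\otimes E_m$. These formulas show that $a(p)v=p^{k-1}v$.

For $\mu\in(\tau/I)^\vee$ we have $\widehat\mu/t\in X^{-1}\R^+$, and therefore
$v(\mu)=\widehat\mu(0)=\mu(1_{\Zp})$. So the image of $v$ in $\tau/I$ is the class of
$1_{\Zp}$, which is a nonzero vector of $L(\nu)$. Thus $v$ is an eigenvector of
$a(p)$ in $\tau_0\otimes E_m$. This contradicts Lemma \ref{noeigen}.
\end{proof}

\subsection{The representations $\pi^\alpha$}\label{breuil}

From now on $n=3$. We list what we need from the construction of $\pi^\alpha$.

We may assume that $\omega=1$. Indeed, twisting representations by $\omega\circ\det$
twists all representing objects by $\omega^{-j}$, and has the same effect on
$D_\alpha(\nu,W)$. It changes the Galois action by a smooth character, which is
harmless by Hilbert's Theorem 90. Moreover $\R(\kappa)/(t^k)\simeq\R/(t^k)$ for every
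smooth $\kappa$. To see this, write
$\R^r/(t^k)=\prod_{l\gg0}(E\otimes\Qp(\mu_{p^l}))[t]/(t^k)$, where $\varphi$ acts by a
shift, and multiply by a Gauss sum times a suitable power of $\kappa(p)$ in each
factor. Since $\wedge^2W_0\simeq W_0\otimes|\cdot|$ and $\det W_0=|\cdot|^3$, we now
have
\begin{equation}\label{target}
D_\alpha(\nu,W)\simeq D(W_0)\otimes\R(x^k\delta^{-1}),\qquad
\R(\chi)/(t^k)\simeq\R(\delta^{-1})/(t^k).
\end{equation}

Define three irreducible generic representations of $L_Q$:
\[
\begin{array}{c|ccc}
&\sigma_1&\sigma_2&\sigma_3\\\hline
j=1&1\boxtimes\St_2&|\cdot|^{-1}\boxtimes\Ind^\infty(|\cdot|\otimes1)&
|\cdot|^{-2}\boxtimes(\St_2\otimes|\det|)\\
j=2&\St_2\boxtimes1&\Ind^\infty(1\otimes|\cdot|^{-1})\boxtimes|\cdot|&
(\St_2\otimes|\det|^{-1})\boxtimes|\cdot|^2
\end{array}
\]
The inductions are from the lower Borel subgroup of $\GL_2$. In both cases
$\omega_{\sigma_i}=|\cdot|^{1-i}$. Put $C_i=C_Q(s_\alpha,\sigma_i)$; this is
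$C_{\alpha,2i-1}$ in \cite{BD}. For $\GL_3$, the generalized Verma module underlying
$I_Q(1,\sigma_i)$ has length $2$, so there is an exact sequence
\begin{equation}\label{verma}
0\to L(\nu)\otimes\Ind^\infty\sigma_i\to I_Q(1,\sigma_i)\to C_i\to0 .
\end{equation}

The following facts come from \cite[\S4]{Br1}. They are also the facts from that
article which are used in \cite[\S5.4]{BD}.
\begin{itemize}
\item[(B1)] (\cite[\S\S4.1, 4.5]{Br1}) There is a filtration
$0=\Fil_0\subset\Fil_1\subset\Fil_2\subset\Fil_3=\pi^\alpha$ such that the
constituents of $\Fil_i/\Fil_{i-1}$ are $C_i$, once, and degenerate representations.
\item[(B2)] (\cite[Prop.~4.4.2, 4.4.4]{Br1} and their proofs) For $i=1,2$, the
representations $\pi^\alpha$ and $\Ind_{P_\alpha^-}^G\tau_i$ have a common subquotient
in which $C_i$ and $C_{i+1}$ occur. Here $\tau_i$ is the representation $\tau$ of
\S\ref{gl2} twisted by a character of $L_{P_\alpha}$, so that its finite-dimensional
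constituent is a smooth twist of $L_{P_\alpha}(\nu)$.
\item[(B3)] (\cite[\S4.6]{Br1}) The space $\Ext^1_G(\pi^\alpha,S)$ has dimension $3$.
For $i=1,2,3$, it contains an extension $\pi_i$ with a subquotient $R_i$ that is a
quotient of $I_Q(1,\sigma_i)$ and in which $S$ and $C_i$ occur.
\end{itemize}

\subsection{Proof of Theorem \ref{main}}\label{proof}

By (B1) and Theorem \ref{exact}(ii), all subquotients of $\pi^\alpha$ are regular. Put
$\Delta=\Delta(\pi^\alpha)$. Then $F_\alpha(\pi^\alpha)$ is represented by
$\Delta^\vee$. The submodules $\Delta(\Fil_i)$ filter $\Delta$, with graded pieces
\[
\Delta_i=\Delta(C_i)=\R(x^{-k}\delta\,|\cdot|^{1-i}),\qquad i=1,2,3 .
\]
Below we write $\bJ^i(\pi)$ for $\bJ^i(\pi,\R)$.

\step1
We show that for $i=1,2$ the extension $\Delta(\Fil_{i+1}/\Fil_{i-1})$ of
$\Delta_{i+1}$ by $\Delta_i$ does not split.

The representation $\Ind_{P_\alpha^-}^G\tau_i$ is filtered by two representations
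$I_B(s_\alpha,\cdot)$ and one representation $I_{P_\alpha}(1,\sigma)$ with $\sigma$ a
character. So each of its constituents $C_P(w,\sigma')$ either is degenerate or has
$w\ne1$. By Proposition \ref{constituents} and \eqref{basic}, each has $\bJ^1=0$, and
its $\bJ^0$ is free of rank at most $1$. In particular $\bJ^0$ is exact on
subquotients.

By Theorem \ref{heredity}, $\bJ^0(\Ind_{P_\alpha^-}^G\tau_i)$ is the diagram of a twist
of $\Delta(\tau)$, if we forget the Galois action. It has rank $2$, so $C_i$ and
$C_{i+1}$ are the only constituents that contribute to it. By (B2), it is therefore
also the diagram of $\Delta(\Fil_{i+1}/\Fil_{i-1})$. The claim follows from
Proposition \ref{nonsplit} and Lemma \ref{descent}(i), since a non-split extension
stays non-split over every $E_m$.

As a consequence, a subrepresentation $\pi'\subset\pi^\alpha$ in which $C_{i+1}$ occurs
must also contain $C_i$ as a constituent. Otherwise $\pi'\cap\Fil_{i+1}$ would give a
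splitting. Hence
\begin{equation}\label{flag}
\Delta(\pi')=\Delta(\Fil_d),\quad\text{where $d$ is the number of $C_i$ occurring in }
\pi'.
\end{equation}

\step2
We construct $\cE$. The representation $\Ind^\infty\sigma_1$ surjects onto $\St_3$
with degenerate kernel. So \eqref{verma} gives a quotient $Z$ of $I_Q(1,\sigma_1)$
and an exact sequence
\[
0\to S\to Z\to C_1\to0 .
\]
By Proposition \ref{constituents}(i), $Z$ is regular and $\Delta(Z)=\R(\delta)$.

A generator of $\fn_\alpha$ acts on $S\otimes A_*$ as the sum of a nilpotent operator
on $S$ and a nonzero element of the domain $A_*$. So it acts injectively, and
$\bJ^0(S)=0$. Thus $\Delta(Z)\to\Delta_1$ is injective. By \eqref{rankone}, its image
is $t^k\Delta_1$. This has two consequences. First, $\bJ^1(S)$ is the diagram of
$\Delta_1/t^k\Delta_1$. Second, by left exactness, $F_\alpha(S)$ is represented by
\[
D_\alpha(S)=\Delta(Z)^\vee/\Delta_1^\vee=\R(\delta^{-1})/(t^k).
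\]

Let $\pi$ be an extension of $\pi^\alpha$ by $S$, and form the push-out
$\pi^+=\pi\oplus_SZ$. We have exact sequences
\[
0\to Z\to\pi^+\to\pi^\alpha\to0,\qquad0\to\pi\to\pi^+\to C_1\to0 .
\]
By \eqref{rankone}, $\Hom_{\pg}(\Delta,\Delta(Z))=0$. So $\pi^+$ is regular, by
Theorem \ref{exact}(i) and the first sequence. The second sequence gives a map
$\beta:\Delta(\pi^+)\to\Delta_1$ that extends the inclusion of $\Delta(Z)$. By left
exactness, $F_\alpha(\pi)$ is represented by
$D_\alpha(\pi)=\operatorname{coker}(\beta^\vee)$. Since $\Delta_1^\vee\to\Delta(Z)^\vee$
is injective, we get an exact sequence
\[
0\to\Delta^\vee\to D_\alpha(\pi)\to D_\alpha(S)\to0 .
\]
Its class is $\cE(\pi)$.

\step3
We identify $\cE(\pi)$ with a connecting map. The presentation of $D_\alpha(S)$ above
gives $\Ext^1_\R(D_\alpha(S),\Delta^\vee)=\Hom_\R(\Delta,\Delta_1/t^k\Delta_1)$.
Forgetting $\varphi$ and $\Gamma$ therefore defines a linear map
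\begin{equation}\label{inject}
\Ext^1_{\pg}(D_\alpha(S),\Delta^\vee)\longrightarrow
\Hom_{\pg}(\Delta,\Delta_1/t^k\Delta_1).
\end{equation}
It is injective: if an extension splits over $\R$, then its torsion submodule is a
stable complement to $\Delta^\vee$.

The map $\beta$ induces
$\overline\beta:\Delta=\Delta(\pi^+)/\Delta(Z)\to\Delta_1/t^k\Delta_1$. Choosing an
$\R$-linear splitting of $\Delta(\pi^+)$ shows that \eqref{inject} sends $\cE(\pi)$ to
$-\overline\beta$. On the other hand, consider the long exact sequence of
$0\to S\to\pi^+\to\pi^\alpha\oplus C_1\to0$. It shows that $-\overline\beta$ is the
connecting map
\[
\partial_\pi:\bJ^0(\pi^\alpha)\to\bJ^1(S)
\]
of the extension $\pi$. Connecting maps depend linearly on the extension class, so
$\cE$ is linear.

\step4
We show that $\partial_{\pi_1},\partial_{\pi_2},\partial_{\pi_3}$ are linearly
independent. Write $R_i=\pi''/\pi'$, with $\pi'\subset\pi''\subset\pi_i$. The
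constituent $S$ occurs only once in $\pi_i$. So $S\subset\pi''$ and $S\cap\pi'=0$. Let
$\overline\pi'\subset\overline\pi''$ be the images in $\pi^\alpha$. By \eqref{verma},
the only constituent of $\overline\pi''/\overline\pi'=R_i/S$ that is not degenerate is
$C_i$. So \eqref{flag} gives
\[
\Delta(\overline\pi')=\Delta(\Fil_{i-1}),\qquad\Delta(\overline\pi'')=\Delta(\Fil_i).
\]
The extension $\pi_i$ splits over $\overline\pi'$, so $\partial_{\pi_i}$ vanishes on
$\Delta(\Fil_{i-1})$.

The kernel of $I_Q(1,\sigma_i)\to R_i$ has only degenerate constituents, because
$\Ind^\infty\sigma_i$ has only one generic constituent. Hence $\bJ^1(R_i)=0$, and the
connecting map $\bJ^0(R_i/S)\to\bJ^1(S)$ is surjective. Since $\Delta(\overline\pi'')$
surjects onto $\Delta(R_i/S)$, the map $\partial_{\pi_i}$ is nonzero on
$\Delta(\Fil_i)$. The three maps are thus triangular with respect to the filtration,
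and so they are independent.

\step5
We conclude by counting dimensions. Put $\cD=\Delta^\vee\otimes\Delta_1$. It is a
successive extension of $\R(|\cdot|^2)$, $\R(|\cdot|)$ and $\R$, so its Sen operator
$\Theta$ is nilpotent. The target of \eqref{inject} is
$(\cD/t^k\cD)^{\varphi=1,\Gamma}$. The generator $\nabla$ of the Lie algebra of
$\Gamma$ acts on $t^i\cD/t^{i+1}\cD$ by $\Theta+i$, which is invertible for $i>0$. So
the target embeds in
\[
(\cD/t\cD)^{\varphi=1,\Gamma}=D_{\rm Sen}(\cD)^\Gamma .
\]
Now $\Qp(\mu_{p^\infty})\otimes D_{\rm Sen}(\cD)^\Gamma$ embeds in $D_{\rm Sen}(\cD)$.
So the target has dimension at most $3$, and equality forces $\Theta=0$.

By Step 4, the image of $\cE$ has dimension at least $3$. Since \eqref{inject} is
injective, $\cE$ is therefore onto a space of dimension $3$. By (B3), it is bijective.

We have also obtained $\Theta=0$, that is, $\nabla\cD\subset t\cD$. So $\nabla/t$ is a
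connection without poles, and $\cD$ is a $p$-adic differential equation with a
Frobenius structure. By \cite[Th.~A]{Be}, applied to trivial filtrations, $D(-)$ is an
exact equivalence from Weil--Deligne representations onto such $\pg$-modules. So
$\cD=D(W')$, where $W'$ is a successive extension of $|\cdot|^2$, $|\cdot|$ and $1$.
Inertia acts on $W'$ unipotently and through a finite group, hence trivially.
Frobenius has three distinct eigenvalues. If $N$ vanished between two consecutive
eigenlines, then one of the extensions of Step 1 would split. So $N^2\ne0$ and
$W'\simeq W_0$. By \eqref{target},
\[
\Delta^\vee\simeq D(W_0)\otimes\R(x^k\delta^{-1})\simeq D_\alpha(\nu,W).
\]
This proves (i), and it completes the proof of (ii).\qed

\end{document}
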